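# Irreducible restrictions of basic spin modules in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all subgroups of $S_n$ and $A_n$ that act irreducibly on a basic spin module in characteristic 2. This was the last open case in the classification of irreducible restrictions of $S_n$- and $A_n$-modules to arbitrary subgroups. For odd $n$, the irreducible subgroups of $S_n$ are exactly the iterated wreath products of symmetric groups and copies of $AGL_1(5)$. We also answer a question of Kleshchev, Morotti and Tiep about the natural module.

## 1. Introduction

Let $\mathbb F$ be an algebraically closed field of characteristic $p$. The irreducible restriction problem for $S_n$ and $A_n$ asks for all modules $V$ of dimension greater than 1, and all subgroups $G$, such that $V|_G$ is irreducible.

**Known results.** The problem was solved by Saxl [Sa] for $p=0$, and by Brundan–Kleshchev [BK] and Kleshchev–Sheth [KS] for $p>3$. For $p=2,3$, Kleshchev, Morotti and Tiep proved necessary conditions in [KMT1, Theorem A]. In [KMT2, Theorems A, A′] they gave necessary and sufficient conditions for every module except the basic spin modules in characteristic 2.

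For those modules, [KMT2, Theorems C, C′] determines the irreducible subgroups that are primitive, almost quasisimple, or maximal. It says of any other irreducible subgroup only that it lies in one of certain intransitive or imprimitive overgroups. We classify all of them. The later paper [KMT3] concerns double covers in odd characteristic, which we do not treat.

**Notation.** From now on $p=2$. Let $D_n$ be the basic spin module of $S_n$, of dimension $2^{\lfloor (n-1)/2\rfloor}$. The modules $D_1$ and $D_2$ are trivial. By [Be], $D_n|_{A_n}$ is irreducible if $n\equiv2\pmod 4$. For all other $n\ge3$ it is a sum $E_n^+\oplus E_n^-$ of two non-isomorphic, $S_n$-conjugate irreducible modules.

Wreath products act imprimitively. We write $X'$ for the derived subgroup of $X$, and $X^+$ for its subgroup of even permutations.

A **tower** is a group $P_1\wr\cdots\wr P_r$, $r\ge0$, in which each $P_i$ is either $S_m$ with $m\ge3$ odd or $AGL_1(5)\le S_5$. For $r=0$ this is the trivial group on one point.

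A **standard pair** $(W,t)$ is one of the following.

* **(S1)** $W$ is a tower, or a direct product of two towers acting on disjoint sets, and $t=1$.
* **(S2)** $W=H\wr P$, where $H$ is a tower and $P$ is $S_b$ with $b\equiv2\pmod4$, or $PGL_2(5)\le S_6$, or $P\Gamma L_2(9)\le S_{10}$. Here $t$ is an involution in $P\setminus P^+$, chosen in $PGL_2(9)$ in the last case.

**Theorem 1.** *Let $G\le S_n$. Then $D_n|_G$ is irreducible if and only if $G$ is conjugate to one of:*

1. *a group $W$ in (S1);*
2. *a group $W$ in (S2), or a subgroup of index 2 in $W$ not containing $t$;*
3. *$H\wr S_b$, with $H$ a tower and $4\mid b$.*

*In particular, for odd $n$ the irreducible subgroups are exactly the towers.*

This also covers subgroups of $A_n$ for $n\equiv2\pmod4$. For the other degrees put
$$\mathcal P=\{S_b: b\ge3,\ b\not\equiv2\ (\mathrm{mod}\ 4)\}\cup\{AGL_1(5),\ A\Gamma L_1(9),\ AGL_2(3)\},$$
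with the natural actions. The action of $GL_2(3)$ on the four pairs $\pm v$ of nonzero vectors of $\mathbb F_3^2$ embeds it in $\{\pm1\}\wr S_4$. For a tower $H\ne1$, let $\Gamma(H)\le H\wr S_4$ be the preimage of $GL_2(3)$ under the map induced by $\mathrm{sgn}:H\to\{\pm1\}$.

**Theorem 2.** *Let $n\ge3$, $n\not\equiv2\pmod4$ and $G\le A_n$. At least one of $E_n^\pm|_G$ is irreducible if and only if, up to $S_n$-conjugacy, one of the following holds.*

**(a)** *$G=W^+$, where $W=H\wr P$ with $H$ a tower and $P\in\mathcal P$.*

**(b)** *$G=(W\times K)^+$, where $W$ is as in (a) and of odd degree, and $K$ is a tower.*

**(c)** *$O^2(\mathbf W)\le G\le\mathbf W$ and $GJ=\mathbf W$, where*
$$(\mathbf W,J)=(W_1\times W_2,\ \langle t_1\rangle\times\langle t_2\rangle)\quad\text{or}\quad(W_1\wr S_2,\ \langle t_1\rangle\wr S_2),$$
*the $(W_i,t_i)$ are standard pairs, and $W_1$ has degree $\equiv2\pmod4$. In particular $[\mathbf W:G]\le8$.*

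**(d)** *$G=\Gamma(H)$ for a tower $H\ne1$.*

**(e)** *$G$ is one of the following:*

* *$n=9$: $SL_2(8)$ or $P\Gamma L_2(8)$;*
* *$n=11$: $M_{11}$;*
* *$n=12$: $M_{12}$, or $M_{11}$ (transitive or fixing a point);*
* *$n=12$: $AGL_2(3)$, acting on the 12 affine lines, or on $9+3$ points with the second orbit given by its quotient $S_3$;*
* *$n=12$: $S_6$, $M_{10}$ or $\mathrm{Aut}(A_6)$, acting on the 12 subgroups $A_5$ of $A_6$.*

*Both $E_n^+|_G$ and $E_n^-|_G$ are then irreducible, except for the two groups of degree 9 in (e), where exactly one is.*

For example, $S_n$ has a solvable subgroup irreducible on $D_n$ exactly when $n$ is $u$, $u+v$ or $4u$, with $u,v$ of the form $3^i5^j$.

One other family, case (v) of [KMT1, Theorem A], was described by a non-isomorphism condition on two modules. The next theorem makes it explicit, and answers the question in [KMT1, Example 7.24] affirmatively. The **block group** of a transitive group with a given block system is the group induced on a block by its stabilizer.

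**Theorem 3.** *Let $m\ge3$ be odd and $G\le S_m\wr S_2$. Then $D^{(2m-1,1)}|_G$ is irreducible if and only if $G$ is transitive, its block group $L$ is 2-transitive and irreducible on $D^{(m-1,1)}$, and $G\ge\mathrm{soc}(L)\times\mathrm{soc}(L)$.*

The main idea is to enlarge an irreducible group $G$ by the socle of the base of a wreath product containing it. Clifford theory describes the enlarged group by an affine action on an abelian 2-group. That action then forces $G$ to contain the socle already, with one exception in degree 12.

## 2. Preliminaries

Call $G\le S_n$ **good** if $D_n|_G$ is irreducible. Call $G\le A_n$ **half-good** if $n\ge3$, $n\not\equiv2\pmod4$, and at least one of $E_n^\pm|_G$ is irreducible. These properties pass to overgroups in $S_n$ and $A_n$ respectively. For $n\ge5$ the modules are faithful, so either property implies $O_2(G)=1$.

If $X\not\le A_n$ and $X^+$ is half-good, then both $E_n^\pm$ are irreducible over $X^+$, since $X$ interchanges them.

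### Quoted results

Some of these depend on the classification of finite simple groups.

**(Q1)** [Sch, Wa] $D_n$ is the reduction modulo 2 of a complex basic spin module. On an element of odd order with cycle lengths $\ell_1,\dots,\ell_c$, its Brauer character is
$$\varphi_n=2^{\lfloor (c-1)/2\rfloor}\prod_i\left(\frac2{\ell_i}\right).$$
The Jacobi symbols arise from evaluating Schur's formula on the lift of odd order.

**(Q2)** The primitive good groups of degree $b\ge2$ are:

* $S_b$, and $A_b$ for $6\le b\equiv2\pmod4$;
* $AGL_1(5)$ for $b=5$;
* $PSL_2(5)$ and $PGL_2(5)$ for $b=6$;
* $S_6$, $M_{10}$ and $P\Gamma L_2(9)$ for $b=10$.

This is [KMT2, Theorem C(iii)], except that $PSL_2(5)$ is omitted there. By (Q1), $\varphi_6$ restricts to its Steinberg character, so it must be included. The list also follows from the characteristic 0 list in [KT, Theorem B]. Apart from groups containing $A_b$, that list consists of the above groups, $AGL_3(2)$ and $M_{12}$. The last two lie in $A_8$ and $A_{12}$, so are not good.

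**(Q3)** [KMT2, Theorem C′(iii)] The primitive half-good groups are the $P^+$ with $P\in\mathcal P$, the groups $SL_2(8)$ and $P\Gamma L_2(8)$ of degree 9, $M_{11}$ of degree 11 or 12, and $M_{12}$. Both modules are irreducible, except for $SL_2(8)$ and $P\Gamma L_2(8)$.

**(Q4)** [Gu] For $m\ge5$, a proper subgroup of 2-power index in $A_m$ is a point stabilizer, and $m$ is then a power of 2. For $e\ge3$ and $q$ a power of an odd prime $r$, the group $PSL_e(q)$ has no proper subgroup of $r$-power index.

**(Q5)** (Green; [Na, Theorem 8.11]) If $X/N$ is a 2-group, every irreducible $\mathbb FX$-module is multiplicity-free over $N$.

**(Q6)** [At] The irreducible Brauer degrees of $A_5$ are $1,2,2,4$, and those of $A_6$ are $1,4,4,8,8$. Each character of degree 8 has stabilizer $PGL_2(9)$ in $\mathrm{Aut}(A_6)$. Their sum equals the product of the two characters of degree 4, and also equals $\varphi_{10}|_{PSL_2(9)}$.

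We also use Scott's lemma [Sc]: a subdirect product of nonabelian simple groups is a direct product of full diagonal subgroups.

For $P\in\mathcal P$ of degree $b$,
$$E_b^\pm|_{P^+}\ \text{ is induced from }O^2(P).\tag{1}$$
Indeed, $O^2(P)=P^+$ unless $P$ is $AGL_1(5)$ or $A\Gamma L_1(9)$. In those cases $O^2(P)$ is abelian and (Q5) applies. In particular, no subgroup of index 2 in $P^+$ is half-good.

### Restriction formulas

For an $H$-module $U$ and an $S_b$-module $Z$, write $U\wr Z$ for the $(H\wr S_b)$-module $U^{\otimes b}\otimes Z$. The irreducible cases of the next lemma appear in [KMT1, Theorem C].

**Lemma 2.1.**

1. *If $k,l$ are odd, then $D_{k+l}|_{S_k\times S_l}\cong D_k\boxtimes D_l$. For other $k,l\ge1$ the restriction has character $2\varphi_k\varphi_l$.*
2. *If $a$ is odd, then $D_{ab}|_{S_a\wr S_b}\cong D_a\wr D_b$.*
3. *If $a$ is even, this restriction has the same character as $D_a\wr Z$, where $Z$ is the permutation module on the subsets of $\{1,\dots,b\}$ of even size.*

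*Proof.* Part 1 is immediate from (Q1). Let $g\in S_a\wr S_b$ have odd order. Suppose its image $x\in S_b$ has cycles of lengths $m_1,\dots,m_c$, with cycle products $h_1,\dots,h_c\in S_a$. Each $\ell$-cycle of $h_j$ gives an $m_j\ell$-cycle of $g$, and the number of cycles of $h_j$ has the parity of $a$. Hence $\varphi_{ab}(g)$ equals $\varphi_b(x)\prod_j\varphi_a(h_j)$ for odd $a$, and $2^{c-1}\prod_j\varphi_a(h_j)$ for even $a$. These are the required characters. ∎

**Lemma 2.2.**

1. *An intransitive good group has exactly two orbits, both of odd size. Proper blocks of a transitive good group have odd size.*
2. *A half-good group preserves no system of three or more blocks of equal even size.*
3. *Let $n\not\equiv2\pmod 4$, $G\le A_n$, and let $k$ be even with $0<k<n$. Suppose that $G\le S_k\times S_{n-k}$ and $V=D_k\boxtimes D_{n-k}$, or that $G\le S_k\wr S_2$ and $V=D_k\wr\mathbb F$. Then each of $E_n^\pm|_G$ is irreducible if and only if $V|_G$ is. If so, then $k\equiv2\pmod4$.*

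*Proof.* For even $a$, the restriction $D_{ab}|_{S_a\wr S_b}$ has the composition factor $D_a\wr\mathbb F$, of dimension $2^{1-b}\dim D_{ab}$. With Lemma 2.1(1), this proves part 1. It also proves part 2, since both $E_n^\pm$ would be irreducible over $(S_a\wr S_b)^+$.

In part 3, $\varphi_n|_G$ is twice the character of $V$, which gives the equivalence. If $4\mid k$, then $V|_G$ has a proper submodule: $E_k^+$ when $n-k=1$, and $(E_k^+\boxtimes E_{n-k}^+)\oplus(E_k^-\boxtimes E_{n-k}^-)$ otherwise. ∎

### Towers and standard pairs

**Lemma 2.3.** *A tower $H$ of degree $a$ is good, and $D_a|_H$ is induced from $H'$. Moreover $H'=O^2(H)=[H',H]$. In particular, no subgroup of index 2 in $H$ is good.*

*Proof.* Goodness follows from Lemma 2.1(2). For $S_m$ and $AGL_1(5)$, the module is induced from $H'=O^2(H)$ by [Be] and (Q1). Now let $H=K\wr P$, with $P$ the last factor. By induction and Lemma 2.1(2), $D_a|_H$ is induced from $K'\wr P'\le H'$.

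The group $H/H'\cong K/K'\times P/P'$ is a 2-group. In any 2-group quotient of $H$, the transitive group $P'$ has trivial image. The coordinate copies of $K$ are therefore identified, and their common image is central. So the quotient is abelian, and $O^2(H)=H'$. Finally, $H/[H',H]$ is nilpotent and its abelianization is a 2-group, so it is a 2-group. ∎

**Lemma 2.4.** *Let $(W,t)$ be a standard pair of degree $n$, and put $O=O^2(W)$. Then $W$ is good, $D_n|_O$ is multiplicity-free, and one of its constituents has stabilizer $O\langle t\rangle$. Hence a group $G$ with $O\le G\le W$ is good if and only if $G\langle t\rangle=W$.*

*Proof.* The group $W$ is good by Lemma 2.1 and (Q2). By (Q5), it suffices to show that $D_n|_W$ is induced from an $O\langle t\rangle$-module that is irreducible over $O$. For (S1) this follows from Lemma 2.3.

For (S2), put $S=O^2(P)$. By (Q2) and (Q6), $D_b|_P$ is induced from an $S\langle t\rangle$-module $Z$ that is irreducible over $S$. Write $D_a|_H=\mathrm{Ind}_{H'}^HL$. Then $D_n|_W$ is induced from the module $L\wr Z$ of $H'\wr S\langle t\rangle$. Inducing only as far as $O\langle t\rangle$ and restricting to $O$ gives $\mathrm{Ind}_{H'\wr S}^O(L\wr Z)$. This is irreducible, because $H'\wr S$ is the inertia group of $L^{\otimes b}$ in $O$. ∎

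**Lemma 2.5.** *Let $H$ be a tower, and let $Y\le S_b$ be such that $O^2(Y)$ has no fixed point. Let $O^2(H\wr Y)\le W\le H\wr Y$. If $\pi:W\to Q$ is surjective and $R=O^2(Q)$ is a minimal normal subgroup of $Q$, then $\pi(W\cap H^b)\le O_2(Q)$.*

*Proof.* Let $H_i$ be the $i$-th copy of $H$, and put $R_i=\pi(H_i')$. It suffices to show $R_i=1$. The group $R_i$ is subnormal in $R$, and so normal in $R$, as $R$ is characteristically simple.

Choose $y\in O^2(Y)$ with $y(i)=j\ne i$. Since $\pi(y)\in R$, we have $R_i=R_j$, so $R_i$ is abelian. If $R_i\ne1$, then $R$ is abelian. For $h\in H_i$, the element $hyh^{-1}y^{-1}$ lies in $O^2(W)$ and acts on $H_i'$ as $h$ does. Hence $R_i=\pi([H_i',H_i])=1$, a contradiction. ∎

Taking $Y$ to be the last factor of a tower, we see that every simple quotient of a tower has order 2.

**Lemma 2.6.** *Both $E_{12}^\pm$ are irreducible over each of the two groups $AGL_2(3)$ in Theorem 2(e). If $A_6\le G\le\mathrm{Aut}(A_6)$ acts on the 12 subgroups $A_5$, then $G\le A_{12}$, and each of $E_{12}^\pm|_G$ is irreducible exactly when $G\not\le PGL_2(9)$.*

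*Proof.* Both actions of $AGL_2(3)$ are even, since a reflection acts as four transpositions. In both, nontrivial translations and linear transvections have cycle type $3^31^3$, so have character value $-4$. Thus $D_{12}$ is the sum of eight 4-dimensional eigenspaces for the translation group, one for each nontrivial character.

A transvection stabilizes exactly two of these spaces, and $-1$ interchanges them. So it has Brauer character $-2$ on each, and fixes no nonzero vector there. The stabilizer $S_3\le GL_2(3)$ of an eigenspace therefore has only 2-dimensional composition factors on it. Hence all composition factors of $D_{12}$ have dimension 16.

The given action of $\mathrm{Aut}(A_6)$ lies in $M_{12}\le A_{12}$ [At]. The last claim follows from Lemma 2.2(3) with $k=6$, and (Q6). ∎

## 3. Blocks of odd size

Let $H$ be a tower of degree $a\ge3$. Let $H'\le T\le H^+$, and write the abelian 2-group $A=H/T$ additively. Let $b\ge2$ and
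$$T^b\le G\le H\wr S_b.\tag{2}$$
The group $X=G/T^b\le A\wr S_b$ acts on $A^b$ by affine maps. The stabilizer of $0$ is $X_0=X\cap S_b$. Since $a$ is odd,
$$\mathrm{sgn}(h_1,\dots,h_b;x)=\mathrm{sgn}(x)\prod_i\mathrm{sgn}(h_i).\tag{3}$$

**Lemma 3.1.** *In the situation (2), $G$ is good if and only if $X$ is transitive on $A^b$ and $X_0$ is good.*

*If $G\le A_{ab}$ and $b\not\equiv2\pmod4$, then $X_0\le A_b$. For a suitable matching of signs, $E_{ab}^\pm|_G$ is then irreducible if and only if $X$ is transitive on $A^b$ and $E_b^\pm|_{X_0}$ is irreducible.*

*Proof.* By Lemma 2.3, $D_a|_H=\mathrm{Ind}_T^HL$. This module is irreducible, so the $|A|$ conjugates of $L$ are irreducible and pairwise non-isomorphic. The $T^b$-homogeneous components of $D_a\wr D_b$ are thus indexed by $A^b$, and $G$ permutes them through $X$.

The component at $0$ is $L\wr D_b$, with stabilizer $T\wr X_0$. Its submodules are the $L\wr Z$, for $X_0$-submodules $Z$ of $D_b$. Clifford's theorem gives the first claim.

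The group $(H\wr S_b)^+$ is transitive on the components, with stabilizer $T\wr A_b$. So $E_{ab}^\pm$ restrict to it as the two irreducible modules induced from $L\wr E_b^\pm$. The same argument now applies. ∎

Suppose $X$ is transitive. Let $\bar G$ be the image of $G$ in $S_b$, and put
$$C=X\cap A^b,\qquad M=A^b/C.$$
Then $\bar G\cong X/C$ acts transitively on $M$ by affine maps, whose linear parts are the coordinate permutations. The stabilizer of $0$ is $X_0$. Hence
$$[H\wr\bar G:G]=|M|=[\bar G:X_0],\quad\text{a power of }2.\tag{4}$$

**Lemma 3.2.** *Let $G\le S_a\wr S_b$, with $a\ge3$ odd and $b\ge2$. If $G$ is good, then $\bar G$ is good. If $G$ is half-good, then $\bar G\not\le A_b$ and $\bar G^+$ is half-good. In either case, if $G$ is transitive, its block group is good.*

*Proof.* Apply Lemma 3.1 to $GA_a^b$, with $H=S_a$, and use $X_0\le\bar G$. If $G\le A_{ab}$ and $\bar G\le A_b$, then by (3) the group $X$ preserves the coordinate sum on $\mathbb F_2^b$, so it is not transitive.

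Let $K$ be the block group. After conjugation, $G\le K\wr S_b$. This group contains odd permutations, so in both cases $D_a\wr D_b$ has at most two composition factors over it. A proper nonzero $K$-submodule $U$ of $D_a$ would give a filtration with $b+1\ge3$ nonzero factors, according to the number of tensor factors lying in $U$. ∎

### The listed groups are irreducible

For Theorem 1 this follows from Lemmas 2.1, 2.3 and 2.4. We check the cases of Theorem 2.

**(a)** Use (Q3) and Lemma 3.1. Here $X_0=P^+$, and $X$ is transitive because $P\ne P^+$.

**(b)** Let $W$ and $K$ have degrees $k$ and $l$. If $l=1$, then $E_n^\pm$ restrict to $A_{n-1}$ as $E_{n-1}^\pm$, and (a) applies. For odd $k,l\ge3$, Lemma 2.1(1) gives, for suitable signs,
$$E_n^\pm|_{(S_k\times S_l)^+}\cong\mathrm{Ind}_{A_k\times A_l}^{(S_k\times S_l)^+}(E_k^\pm\boxtimes E_l^+).\tag{5}$$
Over $W^+\times K^+$ the two summands of (5) are irreducible by (a). They are non-isomorphic, because $K$ is good and so $E_l^+\not\cong E_l^-$ over $K^+$.

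**(c)** By Lemma 2.4, the module $V$ of Lemma 2.2(3) is multiplicity-free over $O^2(\mathbf W)$. The group $\mathbf W$ permutes the constituents transitively, with stabilizer $O^2(\mathbf W)J$. Therefore
$$\text{for }O^2(\mathbf W)\le G\le\mathbf W,\qquad V|_G\text{ is irreducible}\iff GJ=\mathbf W.\tag{6}$$

**(d)** A reflection in $GL_2(3)$ acts as a signed permutation matrix of determinant 1, and reflections generate $GL_2(3)$. So $\Gamma(H)$ is even by (3). Identify $\{\pm1\}^4$ with the choices of one vector from each pair $\pm v$. Every involution negates some nonzero vector, so stabilizers have odd order. Hence $GL_2(3)$ is transitive on these 16 choices. Since $\dim E_4^\pm=1$, Lemma 3.1 applies with $T=H^+$.

**(e)** Use (Q3) and Lemma 2.6. For $M_{11}$ fixing a point, argue as in the case $l=1$ of (b).

### The structure of an irreducible group

We prove necessity in Theorems 1 and 2 together, by induction on $n$. **From here to the end of Section 5, both theorems are assumed in degrees less than $n$, and all permutation groups have degree at most $n$.**

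**Lemma 3.3.** *Let $P$ be primitive of degree $b<n$, with $P\ne P^+$ and $P^+$ half-good. Then $P\in\mathcal P$.*

*Proof.* The group $P^+$ is transitive. Suppose it is imprimitive. By Theorem 2, either $b\in\{4,12,20\}$, or $b\ge9$ and $P^+$ contains a 3-cycle or a 5-cycle. In degrees 4, 12 and 20, every subgroup of index at most 2 in a primitive group is 2-transitive [DM, Appendix B]. In the other case $P\ge A_b$, by Jordan's theorem on prime cycles [DM, Theorem 3.3E]. Both are contradictions.

So $P^+$ is listed in (Q3). The normalizers in $S_b$ of $SL_2(8)$, $P\Gamma L_2(8)$, $M_{11}$ and $M_{12}$ lie in $A_b$. The other groups have normalizer $S_b$, $AGL_1(5)$ or $AGL_2(3)$, and their overgroups of index 2 are the members of $\mathcal P$. ∎

**Lemma 3.4.** *Let $Y\ne Y^+$ be transitive, with $Y^+$ half-good. Suppose $Y$ has $b\ge2$ blocks of odd size $a\ge3$, with block group $H$, and induces a primitive group $P$ on the blocks. Then $H$ is a tower, $P\in\mathcal P$, and $Y^+$ is transitive with the same $H$ and $P$.*

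*Proof.* The image $P_1$ of $Y^+$ has index at most 2 in $P$. By Lemma 3.2, $P_1\ne P_1^+$ and $P_1^+$ is half-good. Lemma 3.3 gives $P\in\mathcal P$, and (1) gives $P_1=P$.

The block group of $Y^+$ has index at most 2 in $H$. It is transitive because $a$ is odd, and so it is good by Lemma 3.2. Thus $H$ is good, and is a tower by Theorem 1. The two block groups coincide by Lemma 2.3. ∎

**Lemma 3.5.** *In the situation (2), suppose $P=\bar G$ is primitive.*

1. *If $G$ is good, then $|M|\le2$, and $M=0$ unless $b\equiv2\pmod4$.*
2. *If $G$ is half-good, then $P\in\mathcal P$. Either $|M|=2$ and $G=(H\wr P)^+$, or $P=S_4$, $|M|=8$ and $G$ is conjugate to $\Gamma(H)$.*

*Proof.* The images in $M$ of the coordinate copies of $A$ generate $M$, and are permuted transitively by the linear parts. So each is nonzero if $M\ne0$.

(1) The group $P$ is listed in (Q2), and $X_0$ is a good subgroup of 2-power index. If $X_0\ge O^2(P)$, the claim follows from (Q2). Otherwise, by (Q4) and inspection for $b=4$, we have $P=S_b$ with $b\ge4$ a power of 2, and $X_0^+=A_{b-1}$. As $A_{b-1}$ is not good, $X_0=S_{b-1}$.

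Then $X_0$ is transitive on the $b-1$ nonzero elements of $M$. But it fixes the image of the last coordinate pointwise. This is a contradiction.

(2) We have $P\in\mathcal P$ by Lemmas 3.2 and 3.3. The group $X_0$ is half-good and has 2-power index in $P^+$. If $X_0\ge O^2(P)$, then $X_0=P^+$ by (1), and $G=(H\wr P)^+$ by (4).

For $AGL_1(5)$ and $A\Gamma L_1(9)$, the containment $X_0\ge O^2(P)$ is automatic. For $AGL_2(3)$, the group $X_0$ contains the translations and must be transitive on their eight nontrivial characters. So $8$ divides $|X_0|$, and again $X_0=P^+$.

By (Q4), it remains to consider $P=S_b$ and $X_0=A_{b-1}$, with $b\ge4$ a power of 2. A 3-cycle $y\in X_0$ has $2(b-3)$ fixed points on $M\cong S_b/A_{b-1}$. They form a subgroup of $M$, so $b=4$ and $|M|=8$.

The image of the last coordinate is fixed by $y$, so it has order 2. Hence $G\ge H_0^4$ for a subgroup $H_0$ of index 2 in $H$. Since $G$ is even, $H_0=H^+$. Thus $G$ is the preimage of a group $Z$ of order 48 which maps onto $S_4$ and lies in the group $B$ of signed permutation matrices of determinant 1. The diagonal subgroup of $Z$ is $S_4$-invariant of order 2, so it is $\{\pm I\}$.

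Put $U=\mathbb F_2^4/\langle(1,1,1,1)\rangle$, and let $U_0$ be its even-weight submodule. Then $Z/\{\pm I\}$ is a complement to $U_0$ in $B/\{\pm I\}$. Since $U_0$ is projective for $S_3=S_4/V_4$, inflation–restriction gives
$$H^1(S_4,U_0)\cong\mathrm{Hom}_{S_3}(V_4,U_0)\cong\mathbb F_2.$$
So there are eight such complements. The group $U$ has order 8 and permutes them freely by conjugation, because $U^{S_4}=0$. Hence $Z$ is conjugate to $GL_2(3)$. ∎

The next proposition is the main step.

**Proposition 3.6.** *Let $H\ne1$ be a tower and let $P$ be primitive of degree $b\ge2$. Let $G\le H\wr P$ be transitive, with block group $H$ and image $P$. If $G$ is good or half-good, then $G\ge(H')^b$, with one exception: $H=S_3$, $P=S_4$, and $G$ is the half-good group $AGL_2(3)$ acting on 12 lines.*

*Proof.* It suffices to show that $[H\wr P:G]$ is a power of 2. Indeed, each coordinate copy of $H$ is subnormal in $H\wr P$, so $G$ then meets it in a subgroup of 2-power index. That subgroup is normal in $H$, since the block group is $H$. So it contains $O^2(H)=H'$.

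We use induction on the degree. Write $H=H_1\wr H_2$, where $H_1$ is the first factor and $H_2$ is a possibly trivial tower. Let $Y\le H_2\wr P$ be the image of $G$, and let $m$ be its degree. Then $G\le H_1\wr Y$, and $G$ has block group $H_1$ on the $m$ small blocks.

*Step 1: $Y\ge(H_2')^b$, so $[H_2\wr P:Y]$ is a power of 2.*

We may assume $H_2\ne1$. If $G$ is good, apply Lemma 3.2 and induction to $Y$. If $G$ is half-good, Lemmas 3.2 and 3.4 let us apply induction to $Y^+$.

Suppose $Y^+$ were the exception. Then $|Y^+\cap S_3^4|=18$, so $|Y\cap S_3^4|=36$. The image of $Y\cap S_3^4$ in $\mathbb F_2^4$ would be an $S_4$-submodule of order 4, and there is none.

Now put $T=H_1'$, $A=H_1/T$ and $G^*=GT^m$. Then $G^*$ is good or half-good, as $G$ is. Define $X_0$, $C$ and $M$ for $G^*$. The group $C$ is the image in $A^m$ of $K=G\cap H_1^m$.

*Step 2: $C\ne0$, and the $m$ coordinate maps $C\to A$ are pairwise distinct, unless*
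$$H=S_a,\qquad P\in\{S_2,S_4\},\qquad C=\langle(1,\dots,1)\rangle.\tag{7}$$

Suppose $H_2\ne1$. Let $R$ be the product of the derived subgroups of all the copies of the first factor of $H_2$ in $H_2\wr P$. By Step 1, $R\trianglelefteq Y$. The simple factors of $R$ are subnormal in $Y$, and by (Q4) they have no proper subgroups of 2-power index. So $R\le X_0$ by (4).

A normal subgroup contained in a point stabilizer acts trivially, so $R$ acts trivially on $M$. Thus $C$ contains $\alpha e_i-\alpha e_j$ for all $\alpha\in A$ and all $i,j$ in the same $R$-orbit. These orbits have size at least 3, and the claim follows.

Suppose $H_2=1$. By Lemma 3.5, either $|M|\le2$, or $P=S_4$ and $|M|=8$. So $C\ne0$. If two coordinate maps agree, then all agree, by primitivity. Then $|M|\ge|A|^{b-1}$, which forces (7).

*Step 3: the group $N=G\cap T^m$.*

If $N=1$, then $K\cong C$ is a nontrivial normal 2-subgroup of $G$, which is impossible. The coordinate projections of $N$ are normal in $H_1$ and conjugate under $G$. Hence $N$ is a subdirect product in $T^m$.

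Assume (7) does not hold. If $T$ is $C_3$ or $C_5$, then $A$ acts faithfully on $T$. By Step 2, the factors of $T^m$ are pairwise non-isomorphic $K$-modules, so $N=T^m$.

Now let $T=A_r$ with $r\ge5$ odd, and suppose $N\ne T^m$. By Scott's lemma, the projection of $N$ to some pair of coordinates $i,j$ is the graph of an automorphism $\sigma\in\mathrm{Aut}(T)=S_r$. Every $k\in K$ normalizes this graph, so $k_j=\sigma k_i\sigma^{-1}$. Then $k_i$ and $k_j$ have the same sign, contrary to Step 2.

So $N=T^m$ and $G=G^*$. By (4) and Step 1, $[H\wr P:G]$ is a power of 2.

*Step 4: the case (7), with $N\ne T^b$.*

Suppose $|N|=|T|$. Then the first projection maps $K$ isomorphically onto $S_a$, which has trivial centre and no outer automorphisms. So $G=K\times C_G(K)\cong S_a\times P$, contradicting $O_2(G)=1$. This excludes $b=2$. By Scott's lemma and primitivity, it also excludes nonabelian $T$.

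We are left with $H=S_3$ and $P=S_4$. By Lemma 3.5, $G$ is half-good, and we may take $G^*=\Gamma(S_3)=\mathbb F_3^4\rtimes GL_2(3)$. The central involution of $GL_2(3)$ lies in its derived subgroup and acts as $-1$. So $\mathbb F_3^4$ has no 1-dimensional composition factor. An element of order 3 has a Jordan block of size 3, so $\mathbb F_3^4$ is not a direct sum of two 2-dimensional submodules.

Hence $N$ is the unique proper nonzero submodule. The group $G/N$ is a complement to $\mathbb F_3^4/N$ in $G^*/N$. All such complements are conjugate, since a central element acts as $-1$. So $G$ is unique up to conjugacy. The group $AGL_2(3)$ on lines satisfies the hypotheses by Lemma 2.6 and does not contain $T^4$, so it is this group. ∎

## 4. Necessity in Theorem 1

Let $G\le S_n$ be good, with $n\ge2$. If $G$ is primitive, apply (Q2).

Suppose $G$ is intransitive. By Lemmas 2.1 and 2.2, it is a subdirect product of two good groups $H_1,H_2$ of odd degree. These are towers by induction. If $G\ne H_1\times H_2$, then by Goursat's lemma and the remark after Lemma 2.5, $G$ lies in a subgroup of index 2 of $H_1\times H_2$. This contradicts Lemma 2.4.

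Suppose $G$ is transitive and imprimitive. Choose a system of $b$ maximal proper blocks, so that the group $P$ induced on the blocks is primitive. The blocks have odd size by Lemma 2.2. By Lemma 3.2 and induction, $P$ is good and the block group $H$ is a tower. We may assume $G\le H\wr P$. By Proposition 3.6, Lemma 3.5(1) applies with $T=H'$.

If $b\not\equiv2\pmod4$, then $G=H\wr P$. By (Q2), this is a tower or is as in part 3 of the theorem.

If $b\equiv2\pmod4$, then $G$ has index at most 2 in $H\wr P$. By (Q2), $H\wr P$ has index at most 2 in a group $W$ of type (S2). So $G\ge O^2(W)$, and Lemma 2.4 gives $G\langle t\rangle=W$. This is part 2. ∎

## 5. Necessity in Theorem 2

Let $G\le A_n$ be half-good. If $G$ is primitive, apply (Q3).

Suppose $G$ is transitive and imprimitive, with a system of maximal proper blocks of odd size. By Lemma 3.2 and Theorem 1, the block group is a tower. Proposition 3.6 and Lemma 3.5(2) then give (a), (d), or $AGL_2(3)$ on lines.

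By Lemma 2.2, two cases remain. In both we use Goursat's lemma: a subdirect product in $G_1\times G_2$ has the form $\{(x,y):\pi_1(x)=\pi_2(y)\}$, for surjections $\pi_i:G_i\to Q$.

### 5.1. Two orbits, of odd sizes $k$ and $l$

Here $4\mid n$, so $k\ne l$. If one orbit is a point, then $G$ is transitive and half-good of odd degree $n-1\equiv3\pmod4$. Induction gives (b) or $M_{11}$.

Let $k,l\ge3$, and let $G_1,G_2$ be the groups induced on the orbits. By (5), $G_i\ne G_i^+$ and $G_i^+$ is half-good. Consequently
$$G_i=H_i\wr P_i,\qquad H_i\text{ a tower},\quad P_i\in\mathcal P.$$
For primitive $G_i$ this is Lemma 3.3. Otherwise Lemma 3.4, Proposition 3.6 and Lemma 3.5 give $G_i^+=(H_i\wr P_i)^+$ with $G_i\le H_i\wr P_i$.

By (Q1), $\varphi_9$ restricts to $AGL_2(3)$ as twice the character of the 8-dimensional deleted permutation module. If both $P_i$ were affine of degree 9, then $\varphi_n|_G$ would be four times a Brauer character, which is impossible. So we may assume that $G_2$ is a tower.

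Since $G$ is even, the sign characters of $G_1$ and $G_2$ come from the same character of $Q$. Let $Q_0$ be its kernel, of index 2. If $Q_0=1$, we have (b). Otherwise, replace $Q$ by a quotient in which $Q_0$ is minimal normal. This replaces $G$ by a half-good overgroup $\tilde G$. Put $N_i=\ker\pi_i$.

Suppose $Q_0$ is a 2-group, so that $|Q|=4$. By Lemma 2.3, $D_l|_{G_2}$ is induced from an $N_2$-module $L$. So $D_n|_{\tilde G}$ is induced from $D_k|_{N_1}\boxtimes L$.

By (1) and the proof of Lemma 3.1, the modules $E_k^\pm|_{G_1^+}$ are induced from $H_1'\wr O^2(P_1)$. This subgroup is generated by elements of odd order, so it lies in the index 2 subgroup $N_1$ of $G_1^+$. Hence $D_k|_{N_1}$ is a direct sum of four modules of equal dimension. So is $D_n|_{\tilde G}$, a contradiction.

Thus $Q_0=O^2(Q)$. By Lemma 2.5, both base groups map into $O_2(Q)$. So $Q/O_2(Q)$ is a quotient of $P_2$ that is not a 2-group, and therefore equals $P_2$. If $O_2(Q)\ne1$, then $P_2\cong Q_0$ would be characteristically simple, which is false.

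So both base groups lie in the kernels $N_i$, and consist of even permutations. This forces $H_1=H_2=1$. Now $Q=P_2$ is a quotient of $P_1$, and the degrees are odd and different. The only possibility in $\mathcal P$ is $P_1=AGL_2(3)$ and $P_2=S_3$. Since $N_2=1$, we have $G=\tilde G$. This is the action on $9+3$ points in (e).

### 5.2. An invariant subset, or one of two blocks, has size $k\equiv2\pmod4$

Put $l=n-k$, so that $4\nmid l$. Let $G^0=G\cap(S_k\times S_l)$, with projections $G_1,G_2$. By Lemma 2.2(3), $V|_G$ is irreducible. If $G$ is transitive, we may assume $G_1=G_2$ and $G\le G_1\wr S_2$. In either case both $G_i$ are good. Also, by Clifford's theorem,
$$\text{every composition factor of }V|_{G^0}\text{ has dimension at least }\tfrac12\dim V.\tag{8}$$

By Theorem 1, $G_i$ has index at most 2 in the group $W_i$ of a standard pair. Let $Q$ be the common quotient defining $G^0$. If $Q$ is a 2-group, then $G\ge O^2(W_1)\times O^2(W_2)$, and (6) gives (c).

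Otherwise, replace $Q$ by a quotient that is minimal subject to not being a 2-group. Then $R=O^2(Q)$ is its unique minimal normal subgroup, and $O_2(Q)=1$.

**Claim.** *For $i=1,2$, the basic spin module of $G_i$ has a tensor factor inflated from a $Q$-module $Z_i$, where $(Q,Z_i)$ is isomorphic to one of:*

* *a primitive good group of degree $b\ge3$ with $4\nmid b$, with the module $D_b$;*
* *a transitive good subgroup of index at most 2 in $P\wr S_2$, with the module $D_{2b}$, where $P$ is a tower of degree $b$ with one factor.*

*Proof.* Suppose first that $G_i$ is a direct product of two towers. If both had nontrivial image in $Q$, these commuting images would both contain $R$. Then $R$ would be central and $Q$ nilpotent. As $Q/Q'$ is a 2-group, $Q$ would be a 2-group. So $\pi_i$ factors through one tower.

We may therefore assume that $G_i$ is transitive. By Theorem 1, it has index at most 2 in some $H\wr Y$, with $H$ a tower. Here $Y$ is either primitive of degree at least 3, or of the form $P\wr S_2$. By Lemma 2.5, $\pi_i$ factors through the image $\bar G_i$ of $G_i$ in $Y$, which is one of the listed groups.

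In each listed group, $O^2$ is the unique minimal normal subgroup. In the second case with $P'$ abelian, note that the group induced on $P'\times P'$ is irreducible. For $P=S_3$ it contains an element of order 4. For $P=AGL_1(5)$ it contains $\mathrm{diag}(-1,1)$ and interchanges the coordinates. Hence $Q\cong\bar G_i$, and Lemma 2.1 supplies the tensor factor. ∎

By (8), every composition factor of the $Q$-module $Z_1\otimes Z_2$ has at least half its dimension. In particular, none is trivial. The $Z_i$ are self-dual and $Q/R$ is a 2-group, so $Z_1|_R$ and $Z_2|_R$ have no common constituent. We go through the possibilities for $R$.

* Let $R$ be $C_3$, $C_5$, $A_m$ with $m\ge7$, or $A_m^2$ with $m\ge5$ odd. Then $Z_i|_R$ is determined by $R$ and is invariant under $\mathrm{Aut}(R)$. So $Z_1|_R\cong Z_2|_R$, a contradiction.
* Let $R=C_5^2$. Each $Z_i|_R$ contains 16 of the 24 nontrivial characters, so they share one, a contradiction.
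* Let $R$ be $C_3^2$ or $A_5$. Then $Q$ is $3^2{:}4$, $S_3\wr S_2$, $A_5$ or $S_5$. Its irreducible modules have dimension at most 4, whereas $\dim(Z_1\otimes Z_2)=16$, a contradiction.
* Let $R=A_6$. By (Q5) and (Q6), irreducible $Q$-modules have dimension at most 16. Each $Z_i$ has dimension 4 or 16, so both have dimension 4. They come from two inequivalent actions of $A_6$ on six points.

So $G$ permutes twelve blocks of odd sizes $a_1,\dots,a_{12}$, and its image in $S_{12}$ normalizes this $A_6$. The centralizer of $A_6$ in $S_{12}$ is trivial. Thus the image lies in the group $\mathrm{Aut}(A_6)\le A_{12}$ of Lemma 2.6.

As in (3), every $(h_1,\dots,h_{12};x)\in G$ therefore has $\prod_j\mathrm{sgn}(h_j)=1$. By Lemma 2.1(2), $\bigotimes_jD_{a_j}$ is a tensor factor of $V|_G$. Suppose some $a_j>1$, and split each such $D_{a_j}$ as $E_{a_j}^+\oplus E_{a_j}^-$. The tensor products with an even number of minus signs then span a proper $G$-submodule, which is impossible.

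Hence $n=12$, and Lemma 2.6 gives the last line of (e). This completes the induction and proves Theorems 1 and 2. ∎

## 6. Proof of Theorem 3

Let $G^0$ be the stabilizer of the two blocks $\Delta_1,\Delta_2$. By [KMT1, Theorem B], irreducibility is equivalent to the following conditions: $G$ is transitive, $L$ is 2-transitive and irreducible on $D^{(m-1,1)}$, and the two $G^0$-modules $D^{(m-1,1)}$ given by $\Delta_1$ and $\Delta_2$ are non-isomorphic.

If $G\ge\mathrm{soc}(L)^2$, these two modules have different kernels, so they are non-isomorphic.

Conversely, assume the conditions. The group $\mathrm{soc}(L)$ is the unique minimal normal subgroup of $L$. So it suffices to show that $G^0$ is not faithful on a block. Suppose it is. Then $L\cong G^0$ has two faithful 2-transitive actions of odd degree $m$. Their permutation characters differ, since the two irreducible modules are non-isomorphic. Hence $L$ is transitive on $\Delta_1\times\Delta_2$.

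Suppose $S=\mathrm{soc}(L)$ is nonabelian. By the classification of 2-transitive groups [Ca], $S$ is 2-transitive in both actions. The actions are either equivalent, or are those on the points and blocks of a symmetric design, with $S=PSL_d(q)$, $A_7$ or $PSL_2(11)$. So $S$ has exactly two orbits on $\Delta_1\times\Delta_2$. They have equal size, since $S\trianglelefteq L$. This is impossible, as $m^2$ is odd.

So $S$ is elementary abelian and $m$ is a power of an odd prime $r$. The stabilizer $L_0$ of a point of $\Delta_1$ is faithful and transitive on $\Delta_2$, so $O_{r'}(L_0)=1$. It is faithful and irreducible on $S$, so $O_r(L_0)=1$.

By Hering's theorem [Li, Appendix 1], a linear group in odd characteristic $r$ that is transitive on nonzero vectors is solvable, or contains $-1$, or has a normal subgroup $SL_e(q)$ with $e\ge3$ and $q$ a power of $r$. Only the last case is possible here, and $SL_e(q)$ must have trivial centre. Its orbits on $\Delta_2$ have length a nontrivial power of $r$. This contradicts (Q4). ∎
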